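\documentclass[twocolumn,prl,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\title{RIGOROUS BOUNDS ON UNWINDING IN CONSERVED PHASE ORDERING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The conserved $O(2)$ chain is predicted to order with a winding length
$L_w\sim t^{1/6}$ and a phase coherence length $L\sim t^{1/3}$. The
prediction rests on a scaling hypothesis and a truncated equation of motion.
Using neither, we prove for the full hard-spin dynamics that $L_w$ grows no
faster than $t^{1/6}$ on time average, and that $L$, measured by the
displacement of the phase, grows at least as fast as $(t/\ln t)^{1/3}$. Both
growth laws hold from above and below, without logarithms, if and only if
$L\lesssim L_w^2$. The results extend to correlated initial states, with
$z=2+2\chi$. We also derive the truncated equation, with an error bound, for
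as long as its solution is smooth.
\end{abstract}
\pacs{05.70.Ln, 64.60.Cn, 02.30.Jr}
\maketitle

Much of what is known about growth laws in phase ordering is conditional. One
supposes that the pattern formed after a quench is self-similar, with a single
growing length, and then asks how fast that length must grow
\cite{Bray,BR}. A system that breaks this assumption is of special interest,
but it also deprives us of the usual means of calculation.

The $O(2)$, or XY, chain is such a system. Its nonconserved dynamics can be
solved exactly \cite{NBM}. For conserved dynamics, simulations give a length
growing as $t^{1/6}$ \cite{MG}, where single-length scaling would give
$t^{1/4}$. Rutenberg and Bray \cite{RB} explained this by distinguishing the
texture size $L_w$ from the length $L$ over which the phase winds in one
sense. They found $L\sim t^{1/z}$ and $L_w\sim L^\chi$, with $z=2+2\chi$, and
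$\chi=1/2$ for an uncorrelated initial state. Their argument has two unproved
steps: the equation for the phase is truncated to
$\dot\theta=\theta'^2\theta''$, and the phase gradient is assumed to be
statistically self-similar. Later work on the conserved Heisenberg chain also
found two lengths, again from scaling arguments and simulation \cite{BCV}. We
know of no proof of the exponents of Ref.~\cite{RB} from the full equation.

That equation also describes an inextensible planar filament relaxing against
local friction, with the spin as its tangent \cite{GL}. Existence and
convergence to equilibrium have been proved for finite filaments
\cite{Koiso,Oelz}, and power-law relaxation has been derived for weakly bent
ones \cite{HFK}. We need estimates that hold for many windings and are uniform
in the system size, and we adapt three existing methods to get them. The first
is the time-averaged coarsening bound of Kohn and Otto \cite{KO}, which with
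the usual $H^{-1}$ distance would give only $L_w\lesssim t^{1/4}$. The second
is the use of Nash-type inequalities between energy, distance and dissipation
\cite{OSW}. The third is the relative energy method \cite{Daf}.

We obtain i) an upper bound on $L_w$, ii) a lower bound on $L$, iii) the
two-sided growth laws from a single inequality between these lengths, and
iv) a controlled derivation of the truncated equation. The first two are
unconditional, and establish the scaling violation with the predicted
exponents. We do not prove the inequality required in iii).

The following heuristic picture, on which the proofs do not rely, explains the
bounds. The phase changes because textures slide past a point, and the
dissipation rate limits their speed to about $1/(L_w\sqrt t)$. The phase
therefore moves by at most $\sqrt t/L_w^2$. To smooth a random walk until its
slope is $1/L_w$, it must move by $L_w$. Hence $L_w\lesssim t^{1/6}$.
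Conversely, where the chemical potential is uniform the phase obeys the
pendulum equation in $x$. A pendulum that rotates or librates does not
resemble a random walk. The chemical potential must therefore vary on the
scale $L$ beyond which the initial phase is remembered, and the resulting
currents force $t\lesssim L^2L_w^2\lesssim L^3$. The exception is a pendulum
near its separatrix, which can imitate a random walk by rare turns of either
sign. Such a state is strongly magnetized, and the conservation law will let
us control it.

We now fix the model. On a ring of length $\Lambda$ let $\phi=e^{i\theta}$,
$n=i\phi$ and $y=\theta'$, and regard complex numbers as plane vectors. The
conserved hard-spin equation, Eq.~(3) of Ref.~\cite{RB} with $\mu=2$, is
\begin{equation}
\dot\phi=f'',\qquad f=\lambda\phi-y'n .
\label{model}
\end{equation}
Here $f$ is the chemical potential and the multiplier $\lambda$ keeps
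$|\phi|=1$. Put
\[
v=f'=a\phi+bn,\qquad p=\lambda+y^2/2 .
\]
From $\phi'=yn$ and $n'=-y\phi$ we get $a=\lambda'+yy'$ and
$b=\lambda y-y''$. The component of (\ref{model}) along $\phi$ is $a'=yb$, and
we have the exact identities
\begin{gather}
\dot\theta=ya+b',\quad p'=a,\quad y^2/2=p-f\cdot\phi ,
\label{ids}\\
\frac{d}{dt}\int y^2=-2\int f\cdot v'\times(-1)=-2\int|v|^2 .
\label{energy}
\end{gather}
The truncation of Ref.~\cite{RB} discards $\lambda$ and $b$.

Solutions exist for all time. We adapt the known results \cite{Koiso,Oelz} to
the ring, writing $\|\cdot\|$ for the $L^2$ norm and letting constants in this
paragraph depend on the solution. The constraint $a'=yb$ reads
$-p''+y^2p=y^4/2+yy''$, which determines $p$ if $\theta$ is not constant. Then
$\dot\theta+\theta''''=(\lambda y)'+yp'$, and the right side is a smooth map
from $H^k$ to $H^{k-2}$ for $k\ge3$. For nonconstant $H^3$ data, semilinear
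parabolic theory \cite{Henry} gives a unique local solution, smooth for $t>0$
and continuous in the data. Since $\|y\|$ does not increase and $\int\phi$ is
conserved, $\phi$ stays in a compact set of nonconstant continuous functions.
The matrix $\int n\otimes n$ thus has a bounded inverse, and the identity
$\int(f\cdot n)n=-\int y^2\phi$ gives $\max|f|\le C(1+\|v\|)$.
Differentiating $f\cdot n=-\theta''$ in time, and using $v'=\dot\theta n$, we
find
\begin{align*}
\tfrac12\tfrac{d}{dt}\|v\|^2&=-\|\dot\theta'\|^2-\textstyle\int\lambda\dot\theta^2,\\
\|\dot\theta\|^2=-\textstyle\int v\cdot v''&\le C\|v\|(\|\dot\theta'\|+\|v\|).
\end{align*}
Hence $\frac{d}{dt}\|v\|^2\le C(1+\|v\|^2)\|v\|^2$. By (\ref{energy}),
$\|v\|^2$ is integrable in time, so Gronwall's inequality bounds $\|v\|$. This
bounds $y'=-f\cdot n$ and $y''=\lambda y-b$ in $L^2$, and the solution
continues indefinitely.

For the quench we use the gaussian ensemble of Ref.~\cite{RB}, with a
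short-distance cutoff to make the energy finite:
\begin{equation}
\theta_0=\Lambda^{-1/2}\sum_{k\ne0}\theta_ke^{ikx},\quad
\sigma_k=\frac{\sigma}{|k|^{\alpha}(1+k^2)^{3}} .
\label{ic}
\end{equation}
Here $k\in2\pi\mathbb Z/\Lambda$ and $1<\alpha<3$. The $\theta_k$ are centered
complex gaussians of variance $\sigma_k$, independent apart from
$\theta_{-k}=\theta_k^*$. Define
\[
\chi=\frac{3-\alpha}{2},\quad \zeta=1-\chi,\quad z=2+2\chi,\quad
\beta=\frac{2\chi}{z}.
\]
Initial phase differences over a distance $R$ are of order $R^\zeta$. The
uncorrelated quench is $\alpha=2$, for which $\chi=\zeta=1/2$, $z=3$ and
$\beta=1/3$.

Angled brackets denote an average over both the ring and the ensemble. Let
$E=\langle y^2\rangle$ and $W=\langle|v|^2\rangle$, so that $\dot E=-2W$. Fix
any $q>2/\zeta$, and define the two lengths by
\begin{equation}
L_w=E^{-1/2},\qquad
L^\zeta=\sup_{s\le t}\big\langle|\theta(s)-\theta_0|^q\big\rangle^{1/q}.
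\label{lengths}
\end{equation}
Thus $1/L_w$ is the root mean square wave number of the structure factor, and
$L$ is the distance over which the initial phase varies by as much as the
phase has since moved. Under the scaling transformation of Ref.~\cite{RB},
$L$ scales as their coherence length.

Fix also $r$ with $2<r<1/\beta$. There are positive constants $c$, $C$, $T_0$,
depending only on $\sigma,\alpha,q,r$, for which the following statements hold
whenever $T_0\le T\le\Lambda$. They are therefore uniform in the thermodynamic
limit.

(A) {\em The winding length obeys}
\begin{equation}
\frac1T\int_0^T L_w^{-2r}\,dt\ \ge\ c\,\big(T^{\chi/z}\big)^{-2r}.
\label{A}
\end{equation}

(B) {\em The coherence length obeys}
\begin{equation}
L(T)\ \ge\ c\,(T/\ln T)^{1/z}.
\label{B}
\end{equation}

(C) {\em If $L^\chi\le KL_w$ throughout $[0,T]$, then}
\begin{equation}
c\le\frac{L(T)}{T^{1/z}}\le C,\qquad c\le\frac{L_w(T)}{T^{\chi/z}}\le C ,
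\label{C}
\end{equation}
{\em where $c$, $C$, $T_0$ now depend on $K$ as well.}

Conversely, if (\ref{C}) holds at all late times then $L^\chi/L_w$ is bounded,
so the hypothesis of (C) is also necessary. Below, $c$ and $C$ may change from
line to line. Note that $c\le E(0)\le C$.

We first collect three properties of the initial state. For an interval $I$ of
length $R\in[1,\Lambda]$, let $[g]_I$ be the mean of $g$ over $I$, and let
$\osc_I g=\min_\kappa[\,|g-\kappa|\,]_I$. For every integer $m\ge1$ and every
$s>0$,
\begin{align}
P\{\osc_I\theta_0\ge sR^\zeta\}&\le C_ms^{-m},\label{G1}\\
P\{\osc_I\theta_0\le sR^\zeta\}&\le C_ms^{m},\label{G2}\\
P\{|[\phi_0]_I|\ge1/6\}&\le C_mR^{-m}.\label{G3}
\end{align}
The first follows from Markov's inequality, since increments of $\theta_0$
within $I$ are gaussian with variance at most
$C\Lambda^{-1}\sum_{k\neq0}|k|^{-\alpha}\min(1,k^2R^2)\le CR^{2\zeta}$.

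For the other two, let $\nu$ be a real measure of total mass zero. Let
$h(x)=g((x-x_0)/d)$, where $g$ is smooth and supported in $(0,1)$, and
$1\le d\le\Lambda$. Apply the Cauchy--Schwarz inequality in Fourier space,
using $1/\sigma_k\le Cd^{-\alpha}(1+k^2d^2)^5$ and Parseval's identity. This
gives
\begin{equation}
\Var\Big(\int\theta_0\,d\nu\Big)\ge
c\,d^{2\zeta}\,\Big(\int h\,d\nu\Big)^2\Big/\|g\|_{H^5}^{2}.
\label{var}
\end{equation}
Choose $m$ such functions $g_j$, orthonormal and of mean zero. With $x_0$ the
left end of $I$, put $Z_j=\int_0^1g_j(\xi)\theta_0(x_0+R\xi)\,d\xi$. Applied to
linear combinations of the $g_j$, (\ref{var}) shows that all eigenvalues of
the covariance matrix of the $Z_j$ exceed $c_mR^{2\zeta}$. Their joint density
is thus at most $C_mR^{-m\zeta}$. Since $|Z_j|\le C_m\osc_I\theta_0$, we obtain
(\ref{G2}).

Next, the $2m$th moment of $|[\phi_0]_I|$ is the mean over
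$x_1,\dots,x_{2m}\in I$ of $\exp\{-\frac12\Var\sum_j\pm\theta_0(x_j)\}$, with
$m$ signs of each kind. If one point is farther than $\sqrt R$ from all the
others, a bump around it in (\ref{var}) bounds the variance below by
$cR^\zeta$. Otherwise the points form at most $m$ clusters, which happens for
a fraction at most $C_mR^{-m/2}$ of the configurations. The moment is therefore
at most $C_mR^{-m/2}$. As $m$ is arbitrary, (\ref{G3}) follows.

We can now prove (A). Let $Z[\theta](x)=\int_0^1g_1(\xi)\theta(x+R\xi)\,d\xi$.
By (\ref{var}), $\langle|Z[\theta_0]|\rangle\ge c_0R^\zeta$. Since $g_1$ has
mean zero, $\langle|Z[\theta]|\rangle\le CR\sqrt E$. Hence, for
$1\le R\le\Lambda$,
\begin{equation}
c_0R^\zeta\le CR\sqrt{E(t)}+\big\langle|Z[\theta(t)-\theta_0]|\big\rangle .
\label{interp}
\end{equation}
The first identity in (\ref{ids}) and an integration by parts give
\[
\big\langle|Z[\dot\theta]|\big\rangle\le C\big(\sqrt E+R^{-1}\big)\sqrt W .
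\]
The small factor in front of $\sqrt W$ is what improves $1/4$ to $1/6$.

Set $R=(c_1/E(t))^{1/2\chi}$, with $c_1$ so small that the first term on the
right of (\ref{interp}) is at most $c_0R^\zeta/2$, and suppose that
$1\le R\le\Lambda$. At every earlier time $R^{-1}\le R^{-\chi}\le C\sqrt E$,
because $E$ decreases. Therefore
\[
R^{2\zeta}\le C\Big(\int_0^t\!\sqrt{EW}\Big)^2
\le C\int_0^t\!E^r\int_0^t\!E^{1-r}W .
\]
The last integral is at most $CE(t)^{2-r}$, since $W=-\dot E/2$ and $r>2$.
Using $1/\beta=2+\zeta/\chi$, we find
\begin{equation}
\int_0^tE^r\ \ge\ c\,E(t)^{\,r-1/\beta}.
\label{ko}
\end{equation}
If $E(T)\ge T^{-\beta}$, then (\ref{A}) follows from the monotonicity of $E$.
If not, then $E(t)=T^{-\beta}$ at some $t<T$. At that time $R$ is a fixed
multiple of $T^{1/z}$, so it lies in $[1,\Lambda]$, and (\ref{ko}) gives
(\ref{A}).

The proof of (B) rests on two inequalities at a fixed time. We claim that there
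are constants $\ell_0\ge1$ and $c_*,c_2>0$ such that, whenever
\begin{equation}
\ell\ge\max(\ell_0,L),\qquad \ell^{1+2\chi}\le c_*\Lambda ,
\label{adm}
\end{equation}
we have
\begin{align}
E&\ge c_2\,\ell^{-2\chi},\label{floor}\\
E&\le40\,\langle f\cdot(\phi-\phi_0)\rangle+C\ell\sqrt W .\label{nash}
\end{align}
For the first, the last term of (\ref{interp}) is at most $C\ell^\zeta$ by
(\ref{lengths}), and we take $R$ to be a large fixed multiple of $\ell$. The
resulting $c_2$ does not change if we increase $\ell_0$ or decrease $c_*$.

To prove (\ref{nash}) we divide each sample into pieces on which the pendulum
picture applies. Increasing $\ell$ by a factor less than two, we may assume
that $\Lambda/\ell$ is a power of two. Put
\[
S=|p|+|f|,\qquad Q=y^2-20\,f\cdot(\phi-\phi_0).
\]
By (\ref{ids}), $y^2\le2S$, $Q\le42S$ and $|S'|\le2|v|$. Call an interval $I$
{\em calm} if
\[
\int_I|v|\le\delta\min_IS ,
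\]
where the absolute constant $\delta\le1/120$ is fixed below. Subintervals of
calm intervals are calm. The ring is therefore partitioned into the maximal
calm dyadic intervals of length at least $\ell$, together with the dyadic
intervals of length $\ell$ that are not calm. We call the latter {\em short}.

On a calm piece $I$, let $p_I$, $f_I$, $S_I$ be the values at its left end, and
let $F=|f_I|$. Throughout $I$, both $|p-p_I|$ and $|f-f_I|$ are at most
$\delta S_I$. Thus $S\le(1+2\delta)S_I$ and
\begin{equation}
\big|\,y^2/2-p_I+f_I\cdot\phi\,\big|\le2\delta S_I .
\label{pend}
\end{equation}
Let $\eta=c_2/336$, and call the piece {\em weak} if
$S_I\le\eta\ell^{-2\chi}$. On a weak piece
$Q\le84\eta\ell^{-2\chi}\le E/4$. Any other calm piece is of one of three
types.

If $p_I-F\ge3\delta S_I$, the piece is {\em rotating}. Then (\ref{pend}) gives
$y^2\ge2\delta S_I$. So $\theta$ is monotone, with slope at least
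$c\ell^{-\chi}$ in magnitude, and
\begin{equation}
\osc_I\theta\ge c\,\ell^{-\chi}|I| .
\label{rot}
\end{equation}

If $p_I-F\le-3\delta S_I$, the piece is {\em librating}. Then (\ref{pend})
excludes $f_I\cdot\phi=F$. So $\phi$ omits a direction, and
\begin{equation}
\osc_I\theta\le\pi .
\label{lib}
\end{equation}

If $|p_I-F|<3\delta S_I$, the piece is {\em taut}. In this case $S_I\le3F$.
Write $\psi=\theta-\arg f_I$ and $\rho=1-\cos\psi$, so that (\ref{pend}) gives
$|y^2/2-F\rho|\le15\delta F$. On each component $J$ of $\{\rho>30\delta\}$ in
$I$ we have $F\rho\le y^2\le3F\rho$. There $\psi$ is strictly monotone and
stays within one period. Changing variable to $\psi$,
\[
\int_J\rho\,dx\le F^{-1/2}\int_0^{2\pi}\!\sqrt\rho\,d\psi\le6F^{-1/2}.
\]
Unless $J$ reaches an end of $I$, $\psi$ crosses the whole arc
$\{\rho>30\delta\}$, and so
\[
|J|\ge(3F)^{-1/2}\int_{\rho>30\delta}\frac{d\psi}{\sqrt\rho}.
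\]
This integral diverges as $\delta\to0$, and we fix $\delta$ so that
$|J|\ge24F^{-1/2}$. The mean of $\rho$ on such a component is then at most
$1/4$. Outside the components, $\rho\le30\delta\le1/4$. Adding the at most two
end components,
\[
[\rho]_I\le\frac14+\frac{12}{|I|\sqrt F}\le\frac13 .
\]
The last step holds for large $\ell_0$, since
$|I|\sqrt F\ge\sqrt{\eta/3}\,\ell^\zeta$. Hence $[f_I\cdot\phi]_I\ge2F/3$.

Call a taut piece {\em good} if $|[\phi_0]_I|<1/6$. On a good piece
\[
[f\cdot(\phi-\phi_0)]_I\ge F/2-2\delta S_I\ge S_I/8 ,
\]
while $y^2\le2S\le20S_I/8$. Therefore $\int_IQ\le0$. We call the rotating
pieces, the librating pieces and the remaining taut pieces {\em bad}.

Bad pieces much longer than $\ell$ are rare. Choose $\omega$ with
$2/q<\omega<\zeta$, and draw $I$ uniformly from the dyadic intervals of length
$2^j\ell$. By (\ref{lengths}), Jensen's inequality and Markov's inequality,
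\begin{equation}
[\,|\theta-\theta_0|\,]_I\le2^{j\omega}\ell^\zeta
\label{near}
\end{equation}
except with probability at most $2^{-j\omega q}$. Suppose that (\ref{near})
holds and $I$ is bad. By (\ref{rot}) and (\ref{lib}), the initial state then
satisfies one of
\begin{gather*}
\osc_I\theta_0\ge(c\,2^{j\chi}-1)|I|^\zeta,\\
\osc_I\theta_0\le5\cdot2^{-j(\zeta-\omega)}|I|^\zeta,\qquad
|[\phi_0]_I|\ge1/6 .
\end{gather*}
By (\ref{G1})--(\ref{G3}) with $m$ large, each has probability at most
$C2^{-3j}$. Let $B(x)$ be the length of the piece containing $x$ if that piece
is short or bad, and zero otherwise. Since $\omega q>2$,
\begin{equation}
\langle B^2\rangle\le\ell^2+\ell^2\sum_{j\ge0}4^j
\big(2^{-j\omega q}+C2^{-3j}\big)\le C\ell^2 .
\label{Bsq}
\end{equation}

On short and bad pieces, $Q$ is controlled by the dissipation. Let $v^*(x)$ be
the largest mean of $|v|$ over a dyadic interval containing $x$. Doob's maximal
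inequality gives $\int v^{*2}\le4\int|v|^2$. On a dyadic interval $J$ that is
not calm,
\[
S\le(2+1/\delta)\int_J|v|\le(2+1/\delta)\,|J|\,v^* .
\]
A short piece is not calm, and neither is the parent of a bad piece. Hence
$Q\le CBv^*$ on all these pieces, unless the piece is the whole ring and has no
parent.

In that case we use conservation. Because $\int(\phi-\phi_0)=0$, we may
subtract $f_I$ from $f$ in $\int Q$. With (\ref{energy}) this gives
$\int Q\le\int y_0^2+40\int Bv^*$. By (\ref{Bsq}) the case has probability at
most $C\ell^2/\Lambda^2$. As $\langle y_0^4\rangle\le C$, the extra term
contributes at most $C\ell/\Lambda$ to $\langle Q\rangle$.

Summing over the pieces and using the Cauchy--Schwarz inequality,
\[
\langle Q\rangle\le E/4+C\ell\sqrt W+C\ell/\Lambda .
\]
For small $c_*$ the last term is at most $E/4$, by (\ref{adm}) and
(\ref{floor}). This proves (\ref{nash}).

The first term on the right of (\ref{nash}) accounts for the taut pieces, and
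the conservation law makes its time integral nonpositive. Indeed,
$X=\int_0^tv$ is periodic and satisfies $X'=\phi-\phi_0$, so
\[
\int_0^t\langle f\cdot(\phi-\phi_0)\rangle
=-\int_0^t\langle v\cdot X\rangle=-\tfrac12\langle|X(t)|^2\rangle .
\]
Now put $\ell(t)=\max(\ell_0,L(t))$, which is nondecreasing, and suppose that
(\ref{adm}) holds at time $t$. Integrating (\ref{nash}) gives
\[
\int_0^tE\le C\int_0^t\ell\sqrt W
\le C\Big(\int_0^tE\int_0^t\frac{\ell^2W}{E}\Big)^{1/2}.
\]
Since $E$ decreases, it follows that
\begin{equation}
tE(t)\ \le\ C\int_0^t\ell^2\,\frac{-\dot E}{E} .
\label{master}
\end{equation}

Statement (B) is now immediate. If $L(T)\ge T^{1/z}$ there is nothing to prove.
Otherwise $\ell(T)^{1+2\chi}\le T^{1-1/z}\le c_*\Lambda$ for large $T_0$. Then
(\ref{floor}) and (\ref{master}) give
\[
c_2T\,\ell(T)^{-2\chi}\le C\ell(T)^2\ln\frac{E(0)}{E(T)}\le C\ell(T)^2\ln T .
\]
Thus $\ell(T)^z\ge cT/\ln T$. For large $T_0$ this forces $\ell(T)=L(T)$, which
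proves (\ref{B}).

For (C), the hypothesis gives $\ell\le CE^{-1/2\chi}$ on $[0,T]$. Take any
$t\le T$ at which $E(t)>t^{-\beta}$. Then $\ell(t)\le Ct^{1/z}$, so
(\ref{adm}) holds, and (\ref{master}) yields $tE(t)\le CE(t)^{-1/\chi}$. Hence
\begin{equation}
E(t)\le Ct^{-\beta}\qquad(0<t\le T),
\label{upper}
\end{equation}
and so $\int_0^TE^r\le CT^{1-r\beta}$. Suppose that
$E(T)<\kappa T^{-\beta}$ for a small fixed $\kappa$. Applying (\ref{ko}) at the
time when $E=\kappa T^{-\beta}$ gives $\kappa^{\,r-1/\beta}\le C$. Since
$r<1/\beta$, this is false for small enough $\kappa$. Together with
(\ref{upper}), this proves the bounds on $L_w$ in (\ref{C}). The upper bound on
$L$ then follows from the hypothesis, and the lower bound from (\ref{floor})
and (\ref{upper}).

For the uncorrelated quench, (A) rules out $L_w\sim t^\gamma$ for every
$\gamma>1/6$, and (B) rules out $L\sim t^\gamma$ for every $\gamma<1/3$.
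Neither length can follow the single-length law $t^{1/4}$. The violation also
shows in the time derivative of the order parameter. By (\ref{B}) and
Minkowski's inequality, for any $q>4$,
\[
\int_0^T\langle|\dot\phi|^q\rangle^{1/q}dt\ \ge\ c\,(T/\ln T)^{1/6}.
\]
Single-length scaling would give $|\dot\phi|\sim1/t$. Our bound matches
instead the anomalous amplitude $|\dot\phi|^2\sim t^{-5/3}$ predicted in
Ref.~\cite{RB}.

It remains to justify the truncated equation. Take any solution of
(\ref{model}), now with arbitrary total winding, and a small parameter
$\varepsilon$. Measure $x$ in units of $\Lambda$, $t$ in units of
$\varepsilon^2\Lambda^4$, and $f$ in units of $(\varepsilon\Lambda)^{-2}$. On
the resulting unit ring put $u=\varepsilon\theta'$, $\lambda=f\cdot\phi$,
$p=\lambda+u^2/2$ and $v=f'=a\phi+bn$. Then $\dot\phi=v'$ and
\begin{equation}
f\cdot n=-\varepsilon u',\quad p'=a,\quad\dot u=(ua+\varepsilon b')',
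\label{scaled}
\end{equation}
while $\frac{d}{dt}\|u\|^2=-2\|v\|^2$. Write $\phi=M+\Gamma'$, where $M$ is the
conserved magnetization and $\Gamma$ is periodic with mean zero, so that
$\dot\Gamma=v$.

(D) {\em Let $U$ be a smooth periodic solution of $\dot U=(U^2U')'$ on
$[0,t_*]$ that does not vanish identically at any time. Put}
\[
N^2=\|u-U\|^2+\|\Gamma\|^2+|M|^2+\varepsilon^2 .
\]
{\em There are $c,C>0$, depending only on $U$ and $t_*$, such that $N(0)\le c$
implies $N(t)\le CN(0)$ on $[0,t_*]$.}

To prove this, let $w=u-U$, $A=UU'$ and $V=v-A\phi$, so that
$|V|^2=(a-A)^2+b^2$. From (\ref{scaled}),
\[
\tfrac12\tfrac{d}{dt}\|w\|^2=-\|v\|^2+\int U'(ua+\varepsilon b')-\int w(UA)' .
\]
Substitute $Uw=(p-U^2/2)-\lambda-w^2/2$ in the term $\int UwA'$, and integrate
by parts using $(p-U^2/2)'=a-A$. The result is
\begin{multline}
\tfrac12\tfrac{d}{dt}\|w\|^2=-\|V\|^2+\int A'\lambda\\
+\int\big[U'w(a-A)+\tfrac12A'w^2-\varepsilon U''b\big].
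\label{rel}
\end{multline}
Write $Y=N+\|V\|$. The last integral is $O(NY)$. For any smooth $g$, the
decomposition $v=V+AM+A\Gamma'$ gives
\begin{equation}
\int g\,\Gamma\cdot v=\int g\,\Gamma\cdot(V+AM)-\tfrac12\int(gA)'|\Gamma|^2 ,
\label{gv}
\end{equation}
which is also $O(NY)$. With $g=1$ this bounds $\frac{d}{dt}\|\Gamma\|^2$. The
remaining term of (\ref{rel}) is
\[
\int A'\lambda=\int f\cdot(A'M-A''\Gamma)-\int A'\,\Gamma\cdot v ,
\]
and so it is $O(NY)$ provided that $\|f\|\le CY$.

Since $(f-A\Gamma)'=V+AM-A'\Gamma$, we have $\|f-\bar f\|\le CY$, where
$\bar f$ is the mean of $f$. To bound $\bar f$, assume $N\le1$. By
(\ref{scaled}) and $\varepsilon n'=-u\phi$,
\[
\int U^2(f\cdot n)\,n=\varepsilon\int u\,(U^2)'n-\int U^2u^2\phi=O(N),
\]
because $\int U^4\phi=M\int U^4-\int(U^4)'\Gamma$. Furthermore
$2(\bar f\cdot n)n=\bar f-\bar f^*\phi^2$, and
\[
\int U^2\phi^2=\frac{\varepsilon}{2i}\int U(\phi^2)'-\int Uw\phi^2=O(N).
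\]
Thus $|\bar f|\,(\|U\|^2-CN)\le CY$, and $\|f\|\le CY$ whenever $N$ is small.
As long as $N$ stays small, therefore,
\[
\tfrac12\tfrac{d}{dt}N^2\le-\|V\|^2+CN(N+\|V\|)\le CN^2 .
\]
Gronwall's inequality and continuity in time complete the proof.

Suppose that $u=U$ initially. If this profile has no zeros, the equation for
$U$ is uniformly parabolic, $t_*$ is arbitrary, and an integration by parts
gives $N(0)=O(\varepsilon)$. If it has simple zeros, stationary phase gives
$N(0)=O(\varepsilon^{1/2})$, and (D) applies while $U$ is smooth. Here the
profile varies on the scale $L=\Lambda$, its texture size is
$L_w=\varepsilon\Lambda$, and the unit of time is $L^2L_w^2$. Since
$\frac{d}{dt}\|U\|^2=-2\|A\|^2$, a nonconstant profile takes a time of exactly
this order to lose a small fixed fraction of its energy. With $L_w=L^\chi$,
this is the relation $z=2+2\chi$, now obtained from the full dynamics.

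In summary, the conserved $O(2)$ chain violates single-length scaling at least
as strongly as Rutenberg and Bray predicted, and this can be proved without
truncating the dynamics or assuming self-similarity. Up to a time average for
$L_w$ and a logarithm for $L$, their growth laws are rigorous one-sided bounds.
They hold on both sides precisely when $L^\chi/L_w$ stays bounded. That
boundedness remains open, as do (B) for moments $q\le2/\zeta$ and (D) after the
smooth solution breaks down. Any proof of the first must use the randomness of
the initial state. Euler's figure-eight elastica is a stationary solution of
(\ref{model}) at every wavelength, with no net winding and no magnetization, so
no decay law for the energy can hold for all initial data.

\end{document}
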